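\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\THR}{\mathsf{THR}}
\newcommand{\NOT}{\mathsf{NOT}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\St}{\mathsf{Stair}}
\newcommand{\car}{\mathrm{car}}
\newcommand{\Low}{\mathsf{Low}}
\newcommand{\High}{\mathsf{High}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[1]{x^{\uparrow #1}}
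\newcommand{\dn}[1]{x^{\downarrow #1}}

\title{Optimal lower bounds for weighted thresholds\\ in shallow circuits with few negations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldmann and Karpinski asked whether monotone weighted threshold gates can be simulated efficiently by constant-depth monotone circuits of unweighted threshold gates (\emph{monotone majority circuits}). Chen, Oliveira and Servedio showed that they cannot: some such gate on $n$ variables needs size $2^{\Omega(n^{1/d})}$ in depth $d$.

We show that for every fixed $d$ the worst-case cost of the simulation is $n^{\Theta(n^{1/d})}$. The lower bound is a bound on fan-in, regardless of the number of gates, and it still holds if the circuit may use $n^{c}$ negation gates, where $c=c(d)>0$. Thus an efficient constant-depth simulation needs polynomially many negations.

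We also determine, up to a polynomial, the size of depth-$d$ monotone majority circuits for the function $U_{k,N}$ that tests whether $k$ numbers of $N$ bits add up to at least $2^N$. For fixed $d\ge2$ and $N\ge\log k$, it is $k^{\Theta((N/\log k)^{1/d})}$ when $k\ge d$, and polynomial in $N$ when $k<d$.
\end{abstract}

\section{Introduction.}

\begin{quote}
\emph{``Can you do Subtraction? Take nine from eight.''}

\emph{``Nine from eight I can't, you know,'' Alice replied very readily.}

\hfill --- Lewis Carroll, \emph{Through the Looking Glass}
\end{quote}

\noindent{\bf Weighted and unweighted gates.}
A \emph{monotone weighted threshold function} has the form $[w_1x_1+\dots+w_nx_n\ge t]$ with $w_i\ge0$ and $x\in\{0,1\}^n$, where $[\cdot]$ is the indicator of a condition. When all weights are $1$ we write $\THR_{t,n}$. Integer weights of magnitude $n^{O(n)}$ always suffice \cite{Mur71}, and H\aa stad \cite{Has94} showed that weights $n^{\Omega(n)}$ can be necessary. So a single $\THR$ gate with repeated inputs simulates a weighted gate at a worst-case cost of $n^{\Theta(n)}$ wires. More layers reduce the cost sharply. Following Siu and Bruck \cite{SB91}, Goldmann, H\aa stad and Razborov \cite{GHR92} obtained polynomial size in depth two, and Goldmann and Karpinski \cite{GK93} made the construction explicit. All these circuits use negations.

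\medskip
\noindent{\bf Monotone simulations.}
Goldmann and Karpinski asked whether the negations can be avoided for monotone functions. The known answers concern iterated addition. For a $k\times N$ Boolean matrix $x$, let
\[
U_{k,N}(x)=\Big[\sum_{i=1}^k\sum_{j=1}^N2^{N-j}x_{i,j}\ge2^N\Big].
\]
Hofmeister \cite{Hof92} proved a $2^{\Omega(\sqrt N)}$ lower bound for $U_{2,N}$ in depth two. Chen, Oliveira and Servedio \cite{COS17} proved that, for every fixed $d\ge2$, depth-$d$ monotone circuits of $\THR$ gates for $U_{d,N}$ have size $2^{\Omega(N^{1/d})}$. They also built such circuits of size $2^{O(N^{1/d}\log k)}$ for $U_{k,N}$. These bounds match when $k$ is a constant at least $d$. For a general monotone weighted threshold function on $n$ variables, they place the logarithm of the worst-case size between $\Omega(n^{1/d})$ and $O(n^{1/d}\log^{1+1/d}n)$.

\medskip
\noindent{\bf This work: the right exponent, and the number of negations.}
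We close this gap at every fixed depth. We also show that the lower bound does not depend on a complete ban on negations.

A \emph{majority circuit} consists of $\THR$ gates and $\NOT$ gates, with variables and constants as inputs. Parallel wires are allowed and count towards fan-in. The \emph{size} is the number of wires, and the \emph{depth} is the largest number of $\THR$ gates on a path. The circuit is \emph{monotone} if it has no $\NOT$ gates.

\subsection{Our Results.}

Our main theorem improves the size bound of \cite{COS17} and extends it to a larger class of circuits.

\begin{theorem}\label{thm:lower}
For every $d\ge1$ there is $c>0$ such that, for all sufficiently large $n$, some monotone weighted threshold function $f_n$ on $n$ variables has the following property. Every depth-$d$ majority circuit for $f_n$ with at most $n^c$ $\NOT$ gates contains a gate of fan-in at least $n^{c\,n^{1/d}}$.
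\end{theorem}

The size bound is optimal. This follows by rebalancing the construction of \cite{COS17}.

\begin{theorem}\label{thm:upper}
Fix $d\ge1$. For all $k\ge2$ and $N\ge1$, the function $U_{k,N}$ has a depth-$d$ monotone majority circuit of size $k^{O(\lceil(N/\log k)^{1/d}\rceil)}$. Consequently, every monotone weighted threshold function on $n$ variables has one of size $n^{O(n^{1/d})}$.
\end{theorem}

The same method settles iterated addition for every number of summands.

\begin{theorem}\label{thm:add}
For every $d\ge2$ there is $c>0$ such that the following hold for all $k\ge2$ and $N\ge1$.
\begin{enumerate}
\item[(i)] If $k\ge d$, every depth-$d$ majority circuit for $U_{k,N}$ with at most $k^c-1$ $\NOT$ gates has size at least $k^{c\lceil(N/\log k)^{1/d}\rceil}$.
\item[(ii)] If $k<d$, then $U_{k,N}$ has a depth-$d$ monotone majority circuit of size $\mathrm{poly}(N)$.
\end{enumerate}
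\end{theorem}

For bounded $k$, part (i) is the theorem of \cite{COS17}; it is new when $k$ grows. Part (ii) shows that their choice of $d$ summands is the smallest possible.

\begin{remark}
Santha and Wilson \cite{SW93} showed that, for every $\eps>0$, constant-depth polynomial-size threshold circuits can be made to use only $O(n^\eps)$ negations, at the price of a larger constant depth. By Theorem~\ref{thm:lower}, no constant depth achieves $n^{o(1)}$ negations, even for a single monotone weighted gate and even in size $2^{n^{o(1)}}$.
\end{remark}

\begin{remark}
Our bounds are tight up to factors in the exponent that depend on $d$. The proof of Theorem~\ref{thm:lower} gives $c=2^{-O(d)}$. We do not determine the best dependence on $d$, either for the size or for the number of negations.
\end{remark}

\subsection{Related Work and Our Techniques.}

Yao \cite{Yao89} and H\aa stad and Goldmann \cite{HG91} proved depth hierarchies for monotone threshold circuits. Their hard functions are not single threshold gates. Beimel and Weinreb \cite{BW06} gave monotone circuits of polynomial size and logarithmic depth, with unbounded fan-in, for all monotone weighted threshold functions. Lower bounds for monotone functions against circuits with a logarithmic number of negations are due to Rossman \cite{Ros15} for logarithmic depth and to Karde\c{s} \cite{Kar26} for unrestricted depth. The polynomial negation lower bounds of \cite{SW93} concern non-monotone functions.

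We take the outline of the induction from \cite{COS17}. The input is divided into blocks of decreasing significance, each hard for depth $\ell-1$. As the blocks are fixed one by one, we count the wires into the top gate whose values are still undetermined. In \cite{COS17} the error in the inductive hypothesis is a constant, so a block reduces this count by a constant factor. We need a factor of $n^{\Omega(1)}$ per block, and we can afford only a constant-factor increase in the number of variables. Three ingredients achieve this.

First, the carries between blocks follow a random path with $n^{\Omega(1)}$ possible values. A chain argument, valid for all monotone functions, then makes the error polynomially small at every depth. Second, instead of comparing the all-$0$ and all-$1$ settings of the remaining blocks, we compare the corners of a small random box spanned by a few samples. Samples then stay sparse on most variables, so that constantly many copies of these variables suffice. Third, the base case joins many small ill-conditioned systems of Alon and V\~u \cite{AV97}, whose construction extends that of \cite{Has94}. This supplies the logarithmic factor at the bottom layer.

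Negations are removed by making the lowest $\NOT$ gates constant and continuing on a fresh copy of the hard instance. This is a familiar strategy, used for instance in \cite{Kar26}. Since our error is polynomially small, we can remove polynomially many of them at once.

\medskip
\noindent{\bf Notation and Organization.}
Logarithms are in base two, $[m]=\{1,\dots,m\}$, and vectors are compared coordinatewise. Implied constants may depend on $d$. Sections~\ref{sec:lower}, \ref{sec:upper} and \ref{sec:add} prove Theorems~\ref{thm:lower}, \ref{thm:upper} and \ref{thm:add}(i). Appendix~\ref{sec:few} proves Theorem~\ref{thm:add}(ii).

\section{The Lower Bound: Proof of Theorem \ref{thm:lower}.}\label{sec:lower}

Section~\ref{sec:gadgets} defines the hard instances, which we call gadgets, and Section~\ref{sec:stair} builds a larger gadget from a smaller one. Section~\ref{sec:ind} shows that this gains one layer of hardness, and Section~\ref{sec:base} gives the base case. We handle negations in Section~\ref{sec:neg} and choose the parameters in Section~\ref{sec:finish}.

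\subsection{Circuits over the Integers and Gadgets.}\label{sec:gadgets}

A \emph{circuit over $\Z^V$} is a majority circuit whose inputs are constants and tests $[x_v\ge j]$, with $v\in V$ and $j\in\Z$. Suppose we replace each variable by a constant or by a nondecreasing integer-valued function of one variable. Then each test becomes a test or a constant, so we obtain a circuit with the same gates. In particular we may freely translate and restrict such circuits.

Throughout, $S\ge1$ is a bound on fan-in. Let $\cM_\ell$ be the class of functions computed by monotone circuits over the integers of depth at most $\ell$ and fan-in at most $S$. We identify a variable $v$ with the corresponding unit vector.

\begin{definition}
A \emph{gadget} $\cG$ consists of a finite set $V$, a \emph{total weight} $\theta$, rational weights $0\le w_v\le\theta$ for $v\in V$, a \emph{distinguished variable} $e\in V$ with $w_e=1$, and a finitely supported distribution on
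$\{z\in\Z_{\ge0}^V: w\cdot z=\theta\}$.
Its \emph{height} $h(\cG)$ is the largest coordinate of a point in the support. A function $F$ is \emph{pivotal} at $z$ if $F(z)\ne F(z+e)$. The gadget is \emph{$(\ell,\eps)$-hard} if every $F\in\cM_\ell$ is pivotal at $z\sim\cG$ with probability at most $\eps$.
\end{definition}

Given positive integer \emph{capacities} $C=(C_v)_{v\in V}$, define a monotone weighted threshold function on $\sum_vC_v$ Boolean variables by
\[
f_{\cG,C}(X)=\Big[\sum_{v\in V}w_v\sum_{i=1}^{C_v}X_{v,i}\ge\theta+1\Big].
\]
Substituting $[x_v\ge i]$ for $X_{v,i}$ gives the following.

\begin{fact}\label{fact:bool}
Any majority circuit for $f_{\cG,C}$ yields a circuit over $\Z^V$, with the same gates, that is pivotal at every $z$ in the support of $\cG$ with $z+e\le C$.
\end{fact}

\subsection{The Staircase Construction.}\label{sec:stair}

Fix integers $m\ge1$ and $q\ge2$, and let $A=q^3$.

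\medskip
\noindent{\bf Random paths.}
A \emph{path} is a sequence $a=(a_1,\dots,a_{m+1})$ of integers. An \emph{up move} at $t\in[m]$ adds $1$ to each of $a_{t+1},\dots,a_{m+1}$, and a \emph{down move} subtracts $1$ from each. A path $a'$ \emph{branches up from $a$ at $t$} if it is obtained from $a$ by between $1$ and $q$ up moves, the smallest of whose positions is $t$. Branching down is defined in the same way.

For $i\in[q]$, let $\cT_i$ be the distribution of $\lceil mu\rceil$ for $u$ uniform in $((i-1)/q,\,i/q]$. The average of the $\cT_i$ is uniform on $[m]$. To draw a \emph{random path}, start from $(A,\dots,A)$. Independently for each $i\in[q]$ and each of the two directions, pick a uniform number in $\{0,\dots,q^2-1\}$, and make that many moves at independent positions drawn from $\cT_i$. We always have
\[
a_1=A,\qquad 0<a_t<2A,\qquad |a_t-a_{t+1}|<A .
\]

\begin{lemma}\label{lem:chain}
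Let $P$ be any set of paths. Let $a$ be a random path and let $t\in[m]$ be uniform and independent of $a$. The probability that $a\in P$ and no path in $P$ branches up from $a$ at $t$ is at most $2/q$. The same holds for branching down.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat up moves. Call a pair $(a,t)$ as in the statement \emph{stuck}. Draw $t_i\sim\cT_i$ independently, so that $t_1\le\dots\le t_q$. Let $a^{(0)}=a$, and obtain $a^{(i)}$ from $a^{(i-1)}$ by an up move at $t_i$.

If $i<j\le q$, then $a^{(j-1)}$ branches up from $a^{(i-1)}$ at $t_i$. Hence at most one of the $q$ pairs $(a^{(i-1)},t_i)$ is stuck. The path $a^{(i-1)}$ is drawn like $a$, except that $i-1$ of the uniform numbers are increased by one. So $(a^{(i-1)},t_i)$ is within total variation distance $q\cdot q^{-2}$ of $(a,t_i)$. Therefore
\[
\Pr[(a,t)\text{ is stuck}]=\frac1q\sum_{i=1}^q\Pr[(a,t_i)\text{ is stuck}]\le\frac1q+\frac1q.\qedhere
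\]
\end{proof}

\noindent{\bf The gadget $\St(\cG,m,q)$.}
Let $\cG$ be a gadget, and let $\lambda$ be the least power of two with $\lambda\ge q\theta+2q+1$. Add to $V$ a \emph{filler} variable $\varphi$ of weight $\lambda-1-q\theta-2q$; samples of $\cG$ are zero on $\varphi$. The new gadget has $m$ \emph{blocks}. Block $t$ is a copy of $V\cup\{\varphi\}$ with all weights multiplied by $\lambda^{m-t}$, and $e_t$ denotes its copy of $e$. There is one more variable $e'$, of weight $1$, which is the new distinguished variable.

To draw a sample, first draw a random path $a$. For each \emph{cell} $(t,\alpha)$, with $t\in[m]$ and $0\le\alpha<2A$, independently draw $q$ samples $z^1_{t,\alpha},\dots,z^q_{t,\alpha}$ of $\cG$. Put
\[
\Delta_{t,\alpha}=\sum_{j=1}^qz^j_{t,\alpha}+2qe+\varphi,\qquad
o_t=\sum_{\alpha<a_t}\Delta_{t,\alpha}+(A+a_t-a_{t+1})\,e,\qquad z_t^j=z^j_{t,a_t}.
\]
The sample $x$ equals $x_t=o_t+z^1_t$ on block $t$, and $x_{e'}=a_{m+1}$. Note that $o_t$ does not depend on the samples in cell $(t,a_t)$.

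Before scaling, $\Delta_{t,\alpha}$ has weight $\lambda-1$, so $x_t$ has weight $\lambda a_t-a_{t+1}+A+\theta$. The sum over the blocks telescopes, and every sample has weight
$\theta'=A\lambda^m+(A+\theta)\sum_{t=1}^m\lambda^{m-t}$.
All variables have weight less than $\lambda^m\le\theta'$, so this is a gadget. Its total weight and height satisfy
\begin{equation}\label{eq:params}
\theta'\le3q^3(8q\theta)^m,\qquad h(\St(\cG,m,q))\le8q^4\,h(\cG).
\end{equation}

\noindent{\bf Corners and good blocks.}
For $0\le t\le m$ define two points $\up t$ and $\dn t$. Both agree with $x$ on blocks $1,\dots,t$. On each block $r>t$ and on $e'$ they are given by
\[
\up t_r=o_r+\sum_{j=1}^qz_r^j+qe,\quad \up t_{e'}=a_{m+1}+1,\qquad\quad
\dn t_r=o_r-qe,\quad \dn t_{e'}=a_{m+1}.
\]
They are the corners of nested boxes:
\[
\dn0\le\dots\le\dn m=x\le x+e'=\up m\le\dots\le\up0 .
\]
For a monotone Boolean-valued function $F$, call block $t$ \emph{good} if
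\[
F(\up t-qe_t)=0\qquad\text{and}\qquad F(\dn t+qe_t)=1 .
\]

\begin{lemma}\label{lem:good}
For every monotone $F$, the probability that $F$ is pivotal at $x$ and fewer than $m/2$ blocks are good is at most $8/q$.
\end{lemma}

\begin{proof}
Fix the samples in all cells, and write $x(a)$ for the point given by the path $a$. Let $P$ be the set of paths $a$ in the support such that $F(x(a))=0$ and $F(x(a)+e')=1$. Fix $a\in P$; the vectors $o_r,z_r^j,\up t,\dn t$ below refer to $a$.

Suppose $a'\in P$ branches up from $a$ at $t$. Each difference $a_r-a_{r+1}$ changes by at most $q$. So $x(a')$ agrees with $x(a)$ before block $t$, and $x_t(a')\ge x_t(a)-qe$. For $t<r\le m$ we have $a'_r>a_r$, and hence
\[
x_r(a')\ge o_r+\Delta_{r,a_r}-qe\ge\up t_r .
\]
Also $a'_{m+1}\ge a_{m+1}+1$. Thus $x(a')\ge\up t-qe_t$, which gives $F(\up t-qe_t)=0$.

Suppose $a'\in P$ branches down from $a$ at $t$. Again the earlier blocks agree, and $x_t(a')\le x_t(a)+qe$. For $t<r\le m$ we have $a'_r<a_r$, and hence
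\[
x_r(a')\le o_r-\Delta_{r,a'_r}+qe+z^1_{r,a'_r}\le\dn t_r .
\]
Also $a'_{m+1}+1\le a_{m+1}$. Thus $x(a')+e'\le\dn t+qe_t$, which gives $F(\dn t+qe_t)=1$.

By Lemma~\ref{lem:chain}, for uniform $t$ the probability that $a\in P$ and $t$ is not good is at most $4/q$. The lemma follows from Markov's inequality.
\end{proof}

Now let $F\in\cM_\ell$ with $\ell\ge1$. Write $F=[G\ge T]$, where $G=\sum_iH_i$ has one term $H_i\in\cM_{\ell-1}$ for each wire into the top gate. Define
\[
R_t=G(\up t)-G(\dn t).
\]
This is the number of wires that are not constant on the $t$-th box. If $F$ is pivotal at $x$, then
\begin{equation}\label{eq:range}
S\ge R_0\ge R_1\ge\dots\ge R_m\ge1 .
\end{equation}
If block $t$ is good, then $G(\up t-qe_t)<T\le G(\dn t+qe_t)$, and so
\begin{equation}\label{eq:step}
R_t\le\big(G(\up t)-G(\up t-qe_t)\big)+\big(G(\dn t+qe_t)-G(\dn t)\big).
\end{equation}

\subsection{The Induction Step.}\label{sec:ind}

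\begin{lemma}\label{lem:ind}
Let $\ell\ge1$. If $\cG$ is $(\ell-1,q^{-3})$-hard and $S\le q^{m/4}$, then $\St(\cG,m,q)$ is $(\ell,20/\sqrt q)$-hard.
\end{lemma}

\begin{proof}
Let $F\in\cM_\ell$ and fix $t\in[m]$. For $j\in[q]$, let $y_j^\uparrow$ and $y_j^\downarrow$ be the points $\up t$ and $\dn t$ with block $t$ replaced by $o_t+z_t^j$. Let $I_j$ be the set of wires $i$ such that
\[
H_i(y_j^\uparrow)\ne H_i(y_j^\uparrow-qe_t)\qquad\text{or}\qquad H_i(y_j^\downarrow+qe_t)\ne H_i(y_j^\downarrow).
\]
Let $I=I_1\cup\dots\cup I_q$ and $X_t=|I_1|/|I|$, with the convention $0/0=0$.

The four points in the display lie between $\dn{t-1}$ and $\up{t-1}$, so $|I|\le R_{t-1}$. If block $t$ is good, then \eqref{eq:step} gives $R_t\le2|I_1|$. Therefore
\begin{equation}\label{eq:ratio}
R_t\le2X_tR_{t-1}\qquad\text{for every good block }t .
\end{equation}

We claim that $\E[X_t]\le3/q$. Condition on the path and on all cells except $(t,a_t)$. Then $I_j$ is a fixed function of $z_t^j$, so $I_1,\dots,I_q$ are independent and identically distributed. If $i\in I_j$, one of $2q$ fixed translates of restrictions of $H_i$ is pivotal at $z_t^j$; to see this, split each step of length $q$ into unit steps. By the hardness of $\cG$,
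\[
\Pr[i\in I_j]\le2q\cdot q^{-3}=2q^{-2}\qquad\text{for every wire }i .
\]
Let $I_j^*$ be the set of wires that lie in $I_j$ and in no other $I_{j'}$. Then
\[
X_t\le\frac{|I_1^*|}{|I|}+\frac{|I_1\setminus I_1^*|}{|I_1|}.
\]
The sets $I_j^*$ are disjoint subsets of $I$, so by symmetry the first term has expectation at most $1/q$. Given $I_1$, each of its elements lies in some other $I_j$ with probability at most $2/q$. So the second term has expectation at most $2/q$, and the claim follows.

Suppose that $F$ is pivotal at $x$ and there are $r\ge m/2$ good blocks. By \eqref{eq:range}, \eqref{eq:ratio} and the inequality of arithmetic and geometric means,
\[
\frac1S\le\frac{R_m}{R_0}\le\prod_{t\text{ good}}2X_t\le\Big(\frac2r\sum_{t=1}^mX_t\Big)^r .
\]
Hence $\sum_tX_t\ge(m/4)S^{-2/m}\ge m/(4\sqrt q)$. By the claim and Markov's inequality, this has probability at most $12/\sqrt q$. Adding the bound of Lemma~\ref{lem:good} gives $12/\sqrt q+8/q\le20/\sqrt q$.
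\end{proof}

\subsection{The Base Case.}\label{sec:base}

We use two published results.

\begin{fact}[Alon and V\~u \cite{AV97}]\label{fact:av}
For every $g$ there is an invertible matrix $M\in\{0,1\}^{g\times g}$ such that the largest absolute value $\Lambda$ of an entry of $M^{-1}$ satisfies $\Lambda=g^{(1/2+o(1))g}$.
\end{fact}

\begin{fact}[Kolmogorov--Rogozin inequality \cite{Rog61}]\label{fact:kr}
For a real random variable $Y$, let $Q(Y,l)=\sup_y\Pr[y\le Y\le y+l]$. There is an absolute constant $C_0$ such that, for independent $Y_1,\dots,Y_b$ and $L\ge l>0$,
\[
Q\Big(\sum_tY_t,\,L\Big)\le\frac{C_0L}{l}\Big(\sum_t\big(1-Q(Y_t,l)\big)\Big)^{-1/2}.
\]
\end{fact}

\noindent{\bf The atom $\cA_{g,q}$.}
Take $g\ge2$ and $M$ as in Fact~\ref{fact:av}, with $|(M^{-1})_{i_0j_0}|=\Lambda$. Let $\delta\in\mathbb R^g$ be the $j_0$-th unit vector, and let $\omega=2qM^{-1}\delta$. The atom has \emph{content variables} $v_1,\dots,v_g$, where $v_r$ has weight $|\omega_r|$. Let $\chi_0$ be the sum of the $v_r$ with $\omega_r<0$. For $i\in[g]$, obtain the $0/1$ vector $\chi_i$ from $\chi_0$ by flipping the coordinates $v_r$ with $M_{ir}=1$. Then
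\[
w\cdot\chi_i-w\cdot\chi_0=(M\omega)_i=2q\,[i=j_0].
\]
There are two further variables: the distinguished variable $e$, and a variable $s$ of weight $w\cdot\chi_0+q$. Define
\[
\zeta_*=s+qe,\qquad\zeta_{j_0}=\chi_{j_0},\qquad\zeta_i=\chi_i+2qe\quad(0\le i\le g,\ i\ne j_0).
\]
All these points have weight $\theta=w\cdot\chi_0+2q$. Since $M$ has no zero column, every variable occurs in one of them, and so has weight at most $\theta$. A sample of $\cA_{g,q}$ equals each of $\zeta_0,\dots,\zeta_g$ with probability $g^{-3}$, and equals $\zeta_*$ otherwise. In particular it differs from $\zeta_*$ with probability at most $2g^{-2}$.

\begin{lemma}\label{lem:atom}
Let $\psi(z)=\sum_v\psi_v(z_v)$, where each $\psi_v$ is nondecreasing and $\psi_v(0)=0$. Let $\sigma=\psi(2qe)$. If $|\psi(\zeta_i)-\psi(\zeta_*)|\le\sigma/(4g)$ for all $0\le i\le g$, then $\psi(s)\ge(\Lambda/2-2)\sigma$.
\end{lemma}

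\begin{proof}
Let $u_r=-\psi(v_r)$ if $\omega_r<0$, and $u_r=\psi(v_r)$ otherwise. For $i\in[g]$,
\[
(Mu)_i=\psi(\chi_i)-\psi(\chi_0)=\psi(\zeta_i)-\psi(\zeta_0)+\sigma\,[i=j_0].
\]
So $Mu=\sigma\delta+\xi$ with $\|\xi\|_\infty\le\sigma/(2g)$. Applying $M^{-1}$ gives
\[
\psi(v_{i_0})=|u_{i_0}|\ge\Lambda\sigma-g\Lambda\cdot\frac{\sigma}{2g}=\frac{\Lambda\sigma}2 .
\]
Some $\zeta_i$ contains $v_{i_0}$, so $\psi(\zeta_*)\ge\Lambda\sigma/2-\sigma/(4g)$. Finally, $\psi(s)=\psi(\zeta_*)-\psi(qe)\ge\psi(\zeta_*)-\sigma$.
\end{proof}

\begin{lemma}\label{lem:base}
There is an absolute constant $q_0$ such that, if $g\ge q\ge q_0$, $b\ge g^7$ and $S\le g^{gb/32}$, then $\St(\cA_{g,q},b,q)$ is $(1,20/\sqrt q)$-hard.
\end{lemma}

\begin{proof}
Let $F=[G\ge T]\in\cM_1$. Then $G$ is a sum of nondecreasing functions of single variables. Condition on the path and on the cells $(t,\alpha)$ with $\alpha<a_t$. This fixes all $o_t$ and the number $\tau=R_m=G(x+e')-G(x)$, while the $z_t^1$ remain independent samples of the atom. If $\tau=0$ then $F$ is not pivotal, so assume $\tau\ge1$.

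Let $\psi_t(z)$ be the change in $G$ when block $t$ goes from $o_t$ to $o_t+z$. It has the form required in Lemma~\ref{lem:atom}, and $G(x)$ equals a constant plus $\sum_t\psi_t(z_t^1)$. Call block $t$ \emph{noisy} if $|\psi_t(\zeta_i)-\psi_t(\zeta_*)|>\tau/(4g)$ for some $i$. Whether a block is noisy is determined by the conditioning.

Suppose at least $b/4$ blocks are noisy. Each noisy block has $Q(\psi_t(z_t^1),\tau/(4g))\le1-g^{-3}$. For $F$ to be pivotal we need $T-\tau\le G(x)<T$. By Fact~\ref{fact:kr}, this has conditional probability at most
\[
4gC_0\Big(\frac b{4g^3}\Big)^{-1/2}\le\frac{8C_0}g .
\]

Now remove the conditioning. By Markov's inequality, the probability that more than $b/8$ blocks have $z_t^1\ne\zeta_*$ is at most $16/g^2$. Together with Lemma~\ref{lem:good}, we get the following. Outside an event of probability at most
\[
8C_0/g+16/g^2+8/q\le20/\sqrt q,
\]
if $F$ is pivotal at $x$ then at least $b/2-b/4-b/8=b/8$ blocks are good, are not noisy, and have $z_t^1=\zeta_*$. It remains to show that this is impossible.

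Let $t$ be such a block. Since $z_t^1=s+qe$, inequalities \eqref{eq:range} and \eqref{eq:step} give
\[
\tau\le R_t\le\psi_t(s+2qe)-\psi_t(s)=\psi_t(2qe).
\]
As $t$ is not noisy, Lemma~\ref{lem:atom} applies to $\psi_t$. Moreover $\dn{t-1}_t\le o_t\le o_t+s\le\up{t-1}_t$, so
\[
R_{t-1}\ge\psi_t(s)\ge(\Lambda/2-2)R_t .
\]
For $q_0$ large, $\Lambda/2-2>g^{g/4}$. By \eqref{eq:range} we obtain $S>g^{gb/32}$, a contradiction.
\end{proof}

\subsection{Allowing Negations.}\label{sec:neg}

Let $\cG$ be a gadget with total weight $\theta$, height $h$ and distinguished variable $e$. We define gadgets $\cK_0=\cG,\cK_1,\cK_2,\dots$. Informally, $\cK_{i+1}$ is obtained from $\cG$ by replacing each unit of $e$ with a sample of $\cK_i$.

Let $\cK_i$ have total weight $\theta_i$ and distinguished variable $e^*$, and let $\lambda$ be the least power of two with $\lambda\ge\theta_i+1$. The gadget $\cK_{i+1}$ has three kinds of variables:
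\begin{itemize}
\item the variables of a fresh copy of $\cG$ other than $e$, with weights multiplied by $\lambda$;
\item the variables of $\cK_i$, with $e^*$ again distinguished;
\item a filler $\varphi$ of weight $\lambda-1-\theta_i$.
\end{itemize}
Draw $z\sim\cG$ and $y^1,\dots,y^{h+1}\sim\cK_i$ independently, and write $z'$ for $z$ without its coordinate $e$. Put
\[
Y_j=\sum_{1\le r\le\min(j,h+1)}(y^r+e^*+\varphi),\qquad x^-=(z',Y_{z_e}),\qquad x^+=(z',Y_{z_e+1}).
\]
The sample is $x=x^-+y^{z_e+1}$. Each term of $Y_j$ has weight $\lambda$, so $x$ has weight $\theta_{i+1}=\lambda\theta+\theta_i$. We have $x^-\le x\le x+e^*\le x^+$, and
\begin{equation}\label{eq:params2}
\theta_{i+1}\le5\theta\theta_i,\qquad h(\cK_{i+1})\le4h\cdot h(\cK_i).
\end{equation}

\begin{lemma}\label{lem:neg}
Let $\cG$ be $(d,\eps)$-hard. Let $F$ be a circuit of depth at most $d$ and fan-in at most $S$ with $\nu$ $\NOT$ gates, at most $i$ of which lie on any path. Then $F$ is pivotal at $x\sim\cK_i$ with probability at most $(\nu+1)\eps$.
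\end{lemma}

\begin{proof}
The case $i=0$ is the hypothesis. Assume the statement for $i$, and let $F$ be a circuit for the case $i+1$. Call a $\NOT$ gate \emph{lowest} if the subcircuit feeding it is monotone, and let $\nu_0$ be the number of lowest gates.

Let $H\in\cM_d$ be the input to a lowest gate. For fixed $y^1,\dots,y^{h+1}$, each coordinate of $Y_j$ is nondecreasing in $j$. So the map $z\mapsto H(z',Y_{z_e})$ lies in $\cM_d$, and the hardness of $\cG$ gives $\Pr[H(x^-)\ne H(x^+)]\le\eps$.

Let $F'$ be $F$ with each lowest gate replaced by its value at $x^-$. Except with probability $\nu_0\eps$, every lowest gate is constant between $x^-$ and $x^+$, and then $F'$ agrees with $F$ at both $x$ and $x+e^*$. The circuit $F'$ has $\nu-\nu_0$ $\NOT$ gates, at most $i$ on any path.

Condition on $z$ and $y^1,\dots,y^{z_e}$. This fixes $x^-$ and $F'$, while $y^{z_e+1}$ is still a sample of $\cK_i$. By induction, applied to $y\mapsto F'(x^-+y)$, the circuit $F'$ is pivotal at $x$ with probability at most $(\nu-\nu_0+1)\eps$. Adding the two bounds completes the proof.
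\end{proof}

After double negations are cancelled, a depth-$d$ circuit has at most $d+1$ $\NOT$ gates on any path. So Lemma~\ref{lem:neg} with $i=d+1$ covers all depth-$d$ circuits.

\subsection{Proof of Theorem \ref{thm:lower}.}\label{sec:finish}

For integers $p\ge20$ and $m\ge1$, set
\begin{equation}\label{eq:q}
q_\ell=p^{8^{d+1-\ell}}\quad(1\le\ell\le d+1),\qquad S=p^{2m}.
\end{equation}
Then $q_{d+1}=p$, and for $\ell\le d$ we have $20/\sqrt{q_\ell}\le q_{\ell+1}^{-3}$ and $S\le q_\ell^{m/4}$.

Let $g=p^\kappa$, where the integer $\kappa=\kappa(d)\ge\max(64,8^d)$ is fixed below. Let $b\ge g^7$ and $m=gb$, and let $p$ be large. Define
\[
\cG_1=\St(\cA_{g,q_1},b,q_1),\qquad\cG_\ell=\St(\cG_{\ell-1},m,q_\ell)\quad(2\le\ell\le d).
\]
Since $S\le g^{gb/32}$, Lemmas~\ref{lem:base} and \ref{lem:ind} show that $\cG_\ell$ is $(\ell,q_{\ell+1}^{-3})$-hard. In particular $\cG_d$ is $(d,p^{-3})$-hard. Let $\cK$ be the gadget $\cK_{d+1}$ built from $\cG_d$. By Lemma~\ref{lem:neg}, any depth-$d$ circuit of fan-in at most $S$ with at most $p^2$ $\NOT$ gates satisfies
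\begin{equation}\label{eq:final}
\Pr_{x\sim\cK}[\text{the circuit is pivotal at }x]\le(p^2+1)p^{-3}<1/2 .
\end{equation}

\noindent{\bf Choosing the capacities.}
The atom has height $2q_1$. By \eqref{eq:params} and \eqref{eq:params2}, all the gadgets above have height $p^{O(1)}$, where the implied constant does not depend on $\kappa$ or $b$.

The content coordinates are much smaller. In the atom, such a coordinate is $1$ with probability at most $2g^{-2}$ and is $0$ otherwise. In a staircase, it is at most the sum of the corresponding coordinate over $2q^4$ independent samples of the smaller gadget. In $\cK_{i+1}$, it is either a coordinate of $z$ or at most a sum over $h+1$ independent samples of $\cK_i$. By induction, every content coordinate of $x\sim\cK$ is stochastically dominated by a binomial variable with parameters $K$ and $2g^{-2}$. Here $K=p^{O(1)}$, again independently of $\kappa$ and $b$. Fix $\kappa$ so that $h(\cK)<g$ and $K\le g$.

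Give capacity $10d$ to each content variable, and capacity $g$ to every other variable. The gadget $\cK$ has $O(gbm^{d-1})$ content variables and $O(bm^{d-1})$ others. Hence $f_{\cK,C}$ has at most $Bm^d$ Boolean variables, for some $B=B(d)$.

\medskip
\noindent{\bf Conclusion.}
Given large $n$, take the largest $p$ with $Bp^{8\kappa d}\le n$, and then the largest $b$ with $B(gb)^d\le n$. Then
\[
b\ge g^7,\qquad p=n^{\Omega(1)},\qquad m=\Omega(n^{1/d}),\qquad n\le g^{9d}.
\]
Let $f_n$ be $f_{\cK,C}$, padded with variables of weight zero. A given content coordinate exceeds its capacity with probability at most $(2Kg^{-2})^{10d}\le(2/g)^{10d}$. By a union bound over at most $g^{9d}$ coordinates, $x+e^*\le C$ with probability $1-o(1)$.

By Fact~\ref{fact:bool}, any circuit for $f_n$ yields a circuit that is pivotal with probability $1-o(1)$. By \eqref{eq:final}, if it has depth $d$ and at most $p^2=n^{\Omega(1)}$ $\NOT$ gates, then its fan-in exceeds $S=p^{2m}=n^{\Omega(n^{1/d})}$. \qed

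\section{The Upper Bound: Proof of Theorem \ref{thm:upper}.}\label{sec:upper}

We use the conditional carry bits of \cite{COS17}, with bottom intervals that are longer than the branching factor by a factor of about $\log k$. Let $L=\lceil\log k\rceil$ and $m=\lceil(N/L)^{1/d}\rceil$. By appending zero columns we may assume $N=Lm^d$.

For an interval $J$ of at least $L$ columns, let $X_J$ be the sum of the $k$ numbers of $|J|$ bits written in these columns. For $0\le\beta<k$ define
\[
\car_J(\beta)=\Big\lfloor\frac{X_J+\beta}{2^{|J|}}\Big\rfloor\in\{0,\dots,k-1\},\qquad
\Phi_J=\sum_{\beta=0}^{k-1}\car_J(\beta)=\sum_{\alpha=1}^{k-1}\sum_{\beta=0}^{k-1}[\car_J(\beta)\ge\alpha].
\]
Since $2^{|J|}\ge k$, there are integers $\alpha_0$ and $0\le r<k$ such that $\car_J$ equals $\alpha_0+1$ on the $r$ largest values of $\beta$, and equals $\alpha_0$ on the rest. Then $\Phi_J=k\alpha_0+r$, so $\car_J(\beta)=\lfloor(\Phi_J+\beta)/k\rfloor$.

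Suppose $J$ is divided into intervals $J_1,\dots,J_m$ of length at least $L$, the most significant first. Then $\car_J=\car_{J_1}\circ\dots\circ\car_{J_m}$, and therefore
\[
\car_J(\beta)\ge\alpha\quad\Longleftrightarrow\quad\beta+\sum_{\gamma=1}^mk^{m-\gamma}\,\Phi_{J_\gamma}\ge\alpha k^m .
\]
So each bit $[\car_J(\beta)\ge\alpha]$ is a $\THR$ gate of fan-in at most $k^{m+1}$ over the corresponding bits for $J_1,\dots,J_m$.

Layer $\ell$ of the circuit computes these bits for the consecutive intervals of length $Lm^\ell$. The first layer computes them directly from the input, with fan-in at most $k2^{Lm}\le k^{2m+1}$. The output is $[\car_{[N]}(0)\ge1]$. There are at most $dk^2m^d$ gates, so the size is $k^{O(m)}$.

Now let $f$ be a nonconstant monotone weighted threshold function on $n$ variables. By \cite{Mur71}, it has nonnegative integer weights and an integer threshold $t\ge1$, all less than $2^N$, with $N=O(n\log n)$. Write $w_i$ in binary in row $i$, with each $1$ replaced by $x_i$, and write $2^N-t$ in row $n+1$. This expresses $f$ as a monotone projection of $U_{n+1,N}$, which gives size $n^{O(n^{1/d})}$. \qed

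\section{Iterated Addition: Proof of Theorem \ref{thm:add}(i).}\label{sec:add}

Here we start the induction at depth zero. Take the parameters \eqref{eq:q}. Let $\cG_0$ have two variables of weight $1$ and total weight $q_1^3$, with $z_e$ uniform in $\{0,\dots,q_1^3-1\}$. A test is pivotal for at most one value of $z_e$, so $\cG_0$ is $(0,q_1^{-3})$-hard. Let $\cG_\ell=\St(\cG_{\ell-1},m,q_\ell)$ for $1\le\ell\le d$, and let $\cK$ be the gadget $\cK_{d+1}$ built from $\cG_d$. By Lemmas~\ref{lem:ind} and \ref{lem:neg}, the bound \eqref{eq:final} holds for all $p\ge20$ and $m\ge1$.

All weights are now integers. Define the \emph{overlap} of a gadget as the largest number of variables whose weights have a $1$ in a common binary position. In a staircase, $\lambda$ is a power of two that exceeds every unscaled weight in a block. So different blocks use disjoint binary positions, and the overlap grows by at most $2$. For the same reason, it grows by at most $1$ from $\cK_i$ to $\cK_{i+1}$. Together with \eqref{eq:params} and \eqref{eq:params2}, this gives an integer $B=B(d)$ such that $\cK$ has overlap at most $B$, height at most $p^B$, and total weight $\theta<p^{Bm^d}$.

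Set all capacities to $p^B+1$, and suppose that
\[
N\ge Bm^d\log p\qquad\text{and}\qquad k\ge B(p^B+1)+1 .
\]
Then $f_{\cK,C}$ is a monotone projection of $U_{k,N}$. Indeed, write $2^N-\theta-1$ in the last row. For each Boolean variable and each $1$ in the binary expansion of its weight, put the variable in an unused entry of the corresponding column. Fill the remaining entries with $0$. By Fact~\ref{fact:bool} and \eqref{eq:final}, every depth-$d$ circuit for $U_{k,N}$ with at most $p^2$ $\NOT$ gates has size greater than $p^{2m}$.

Take $p=\lfloor k^{1/(2B)}\rfloor$ and $m=\lfloor(N/(B\log k))^{1/d}\rfloor$. If $k$ is at least a suitable $k_0(d)$ and $m\ge1$, the conditions above hold and we obtain the claimed bound. If $m=0$, then $N/\log k$ is bounded, and the trivial lower bound of $k$ wires suffices.

Finally, let $d\le k<k_0$. Choose $c$ so small that $k_0^c<2$; then the circuit is monotone. Since $U_{d,N}$ is a restriction of $U_{k,N}$, the $2^{\Omega(N^{1/d})}$ bound of \cite[Theorem~1]{COS17} gives the claim for large $N$. The trivial bound gives it for bounded $N$. \qed

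\appendix

\section{Upper Bound for Few Summands: Proof of Theorem \ref{thm:add}(ii).}\label{sec:few}

We show that, for fixed $k$, the function $U_{k,N}$ has monotone majority formulas of depth $k+1$ and polynomial size. The argument removes one carry value per layer, in the spirit of the constant-depth circuits for constant-width mazes in \cite{BLMS98}.

Let $c_j$ be the number of ones in column $j$. The \emph{walk from $(i,\alpha)$} is given by $D_i=\alpha$ and $D_j=2D_{j-1}-c_j$ for $j>i$. Its values are nondecreasing in $\alpha$. For integers $u<v$, let $T$ be the first time after $i$ at which the walk is outside the open interval $(u,v)$, or $T=\infty$ if there is none. Define
\[
\Low_{u,v}(i,\alpha,j)=[T\le j\text{ and }D_T\le u],\qquad\High_{u,v}(i,\alpha,j)=[T\le j\text{ and }D_T\ge v].
\]
For the walk from $(0,1)$, the value $D_N$ is $2^N$ minus the sum of the rows. A walk that becomes at most $0$, or at least $k$, remains so. Hence $U_{k,N}=\Low_{0,k}(0,1,N)$, and it suffices to prove the following.

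\begin{lemma}
For fixed $k$ and $v-u$, both $\Low_{u,v}(i,\alpha,j)$ and $\neg\High_{u,v}(i,\alpha,j)$ have monotone majority formulas of depth $v-u+1$ and size $\mathrm{poly}(N)$. The top gate can be chosen to be either $\AND$ or $\OR$.
\end{lemma}

\begin{proof}
If $v-u=1$, each function is a constant or a single $\THR$ gate on column $i+1$. Let $v-u\ge2$. For $r>i$ define
\begin{align*}
L_r&=\Low_{u,v-1}(i,\alpha,r)\vee\bigvee_{i<i'<r}\Low_{u,v-1}(i',v-1,r),\\
H_r&=\High_{u+1,v}(i,\alpha,r)\vee\bigvee_{i<i'<r}\High_{u+1,v}(i',u+1,r),
\end{align*}
and let $L_i=H_i=0$. Both sequences are nondecreasing in $r$.

Suppose $r\le T$ and $L_r=1$. Since $D_{i'}\le v-1$ for $i<i'<T$, comparing walks shows that the walk from $(i,\alpha)$ is at most $u$ at some time in $(i,r]$. So $r=T$ and $D_T\le u$. Conversely, if $D_T\le u$, then $L_T=1$: use the last $i'\in(i,T)$ with $D_{i'}=v-1$, or the first term if there is no such $i'$. The symmetric statements hold for $H_r$. It follows that
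\[
\Low_{u,v}(i,\alpha,j)=\bigvee_{i<r\le j}(L_r\wedge\neg H_r)=L_j\wedge\bigwedge_{i<r\le j}(\neg H_r\vee L_{r-1}).
\]
The same identities hold for $\High$, with $L$ and $H$ exchanged.

Each $L_r$ is an $\OR$ of $\Low$ functions, and each $\neg H_r$ is an $\AND$ of $\neg\High$ functions, all for intervals of length $v-u-1$. By distributivity, both $\Low_{u,v}$ and $\neg\High_{u,v}$ are therefore polynomial-size $\OR$s of $\AND$s of such functions, and also polynomial-size $\AND$s of $\OR$s of them. Substitute the inductive formulas whose top gates match the lower of these two layers, and merge. The depth grows by one.
\end{proof}

\end{document}
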